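\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm*}{Theorem}
\newtheorem{cor*}[thm*]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fp}{\mathrm{f.p.}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Isospectral domains for the fractional Laplacian]{Compactness of isospectral planar domains for the fractional Laplacian}
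\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider smooth planar domains on which the restricted fractional Laplacian $\Delta^\alpha$ has a given spectrum. For irrational $\alpha\in(0,1)$ they form a compact set in the $C^\infty$ topology, up to translations. For every $\alpha\in(0,1)$ they form a precompact set in $C^{1,\gamma}$, $\gamma<1/2$. In both cases the limits are embedded, so neither a neck nor a gap can close. This is a nonlocal counterpart of theorems of Melrose and of Osgood, Phillips and Sarnak. The proof extracts local invariants from the resolvent and computes their leading coefficients from a Wiener--Hopf factorization on a corrugated half-plane.
\end{abstract}

Kac \cite{kac} asked whether the Dirichlet spectrum of the Laplacian determines a planar domain. The answer is negative in general \cite{gww}, which raises the question of how large a set of isospectral domains can be. Melrose \cite{melrose} used heat invariants to bound every derivative of the boundary curvature on such a set. Osgood, Phillips and Sarnak \cite{ops} excluded degenerations by means of the determinant and obtained compactness in $C^\infty$. The Steklov spectrum was treated recently in \cite{jw}.

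Much less is known for the restricted fractional Laplacian, the generator of the isotropic stable process killed outside the domain. Its spectrum determines the area \cite{bg} and the perimeter \cite{bk,bks}. Two-term asymptotics are also available for eigenvalue sums \cite{fg} and, under a dynamical hypothesis, for the counting function \cite{ivrii}; see \cite[Section 1.5]{zhang} for a recent account. Kac's question for this operator was studied numerically in \cite{gm}. Area and perimeter give no control of curvature, and we know of no previous compactness theorem. There are two obstacles to the classical argument. The symbol is singular at the origin, so that long jumps contribute nonlocal terms to trace expansions. Moreover, the half-plane problem cannot be solved by reflection.\\

This article proves compactness for the fractional Laplacian. Fix $\alpha\in(0,1)$. For an open set $D\subset\R^2$, let $A_D$ be the self-adjoint operator on $L^2(D)$ given by the form
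$$\frac1{(2\pi)^2}\int|\zeta|^{2\alpha}|\hat u(\zeta)|^2\rd\zeta=\frac12\iint\nu(X-X')|u(X)-u(X')|^2\,\rd X\rd X'$$
on the closure of $C_c^\infty(D)$ in $H^\alpha(\R^2)$. Here $\nu(Z)$ is a positive multiple of $|Z|^{-2-2\alpha}$. A \emph{domain} is a bounded, connected open set with smooth boundary; it may have holes. Domains are \emph{isospectral} if their operators have the same eigenvalues with multiplicities. Convergence of boundaries means that the number of components is constant and that constant-speed parametrizations of the components converge. The main result is:

\begin{thm*}\label{main}
Let $\alpha\in(0,1)$ and let $\Omega_1,\Omega_2,\ldots$ be isospectral domains. After translating them and passing to a subsequence, the following hold.
\begin{enumerate}
\item[(a)] The boundaries converge in $C^{1,\gamma}$, for all $\gamma<1/2$, to a finite union of pairwise disjoint, regular, simple closed curves.
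\item[(b)] If $\alpha$ is irrational, they converge in $C^\infty$, and the limit bounds a domain with the same spectrum.
\end{enumerate}
\end{thm*}

Theorem \ref{main} is deduced from Theorem \ref{structure} and Corollary \ref{nonzero} in Section \ref{sec:compact}. The Dirichlet Laplacian depends only on the intrinsic flat metric of a domain, and compactness in \cite{ops} is a statement about such metrics. Here the embedding is controlled as well. As the radius of a tubular neighborhood is locally bounded below in the $C^2$ topology on embedded curves, we obtain:

\begin{cor*}
Let $\alpha$ be irrational. Every isospectral class of domains is compact in $C^\infty$ modulo translations. In particular, its members satisfy interior and exterior ball conditions with a common radius, and their curvatures are uniformly bounded together with all derivatives.
\end{cor*}

The central idea of the proof is taken from the work of Gimperlein and Goffeng \cite{gg} on the fractional Dirichlet-to-Neumann operator of Grubb \cite{grubb}. They show that the highest derivative of a potential enters each term of the symbol with a universal coefficient. They then find all these coefficients at once by linearizing the Wiener--Hopf factorization of the half-space along an exponential. We apply this idea to the boundary itself, at second order and with a spectral parameter. The passage from the invariants to curvature bounds is Melrose's \cite{melrose}. To separate local from nonlocal terms we vary a cut-off on the jump length, in the manner of Polchinski's flow equation \cite{pol}. For smooth symbols, trace expansions on bounded domains go back to Widom \cite{widom}.\\

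\noindent\emph{Notation:} Points are $X=(x,y)$, covariables are $\zeta=(\xi,\eta)$, and $\hat u(\zeta)=\int e^{-iX\cdot\zeta}u(X)\rd X$. We write $\langle X\rangle=(1+|X|^2)^{1/2}$ and $\N=\{0,1,\ldots\}$. Operators on $L^2(D)$ are extended by zero and identified with their distribution kernels. Hadamard's finite part is denoted by $\fp$ Boundaries carry their positive orientation, with arclength $\sigma$, outer normal $\bn$ and curvature $\kappa$. The derivative $\kappa^{(i)}$ has \emph{weight} $i+1$, and weights add in products.

\section{Set-up and outline}

Fix an integer $p>1/\alpha$. Since the $i$-th eigenvalue of $A_\Omega$ grows like $i^\alpha$ \cite{bg}, the function
$$T_\Omega(h)=\Tr\,(1+h^{2\alpha}A_\Omega)^{-p},\qquad h>0,$$
is finite. It depends only on the spectrum. An \emph{expansion to order $\mu$} is a finite sum of terms $h^\beta(\log h)^q$ with $\beta<\mu$, plus a remainder $O(h^\mu)$ as $h\to0$. We call $\beta$ the exponent of the term. Put
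$$\cI=\{k+2\alpha m:\ k,m\in\N\},\qquad \cN=2\alpha+(\cI\setminus\{0\}).$$
An expansion is \emph{negligible} if its exponents lie in $\cN$ and no term with exponent $\le1$ contains a logarithm.

We call $\alpha$ \emph{resonant} if $1\in\cN$, that is, if $1/(2\alpha)\in\{2,3,\ldots\}$. Throughout, $j$ is an integer $\ge2$, and \emph{$j=2$ if $\alpha$ is rational}. We write $[T]_j$ for the coefficient of $h^{2j-3}$ in the expansion of $T$, except that for resonant $\alpha$ it denotes the coefficient of $h\log(1/h)$. In all cases $[\,\cdot\,]_j$ vanishes on negligible expansions. The proof has five steps.\\

\noindent\textbf{Step 1: Truncated resolvents (Subsection \ref{step1}).} We suppress jumps longer than $r$. The resulting resolvent is almost local and depends smoothly on the boundary.\\

\noindent\textbf{Step 2: Expansion near a graph (Subsection \ref{step2}).} Differentiating in $r$ produces a smoothing operator with a factor $(h/r)^{2\alpha}$. This gives an inductive proof that the resolvent has an expansion to every order.\\

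\noindent\textbf{Step 3: Local invariants (Subsection \ref{step3}).} We deduce that
$$[T_\Omega]_j=c_j(\alpha)\oint_{\partial\Omega}|\kappa^{(j-2)}|^2\rd\sigma+\text{terms of degree}\ge3\text{ in }\kappa,$$
with a universal constant $c_j(\alpha)$.\\

\noindent\textbf{Step 4: The constants $c_j(\alpha)$ (Section \ref{sec:half}).} The boundary $y=\varepsilon\cos x$ yields a generating function for the $c_j(\alpha)$. It shows that $c_2(\alpha)\ne0$ for all $\alpha$, and that $c_j(\alpha)\neq0$ for large $j$ if $\alpha$ is irrational.\\

\noindent\textbf{Step 5: Compactness (Section \ref{sec:compact}).} The invariants bound the curvature. If two pieces of boundary came together, the heat trace would exceed its two-term asymptotics by an unbounded amount.

\begin{remark}
For rational $\alpha$, all large integers belong to $\cN$, so the higher local invariants occur together with nonlocal ones. We do not prove Theorem \ref{main}(b) in that case.
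\end{remark}

\section{The trace of the resolvent and its structure}

\subsection{Step 1: Truncated resolvents}\label{step1}

Choose a radial function $\chi\in C_c^\infty(\{|Z|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|Z|\le1/2$. Let $J^r$ be convolution with $(1-\chi(Z/r))\nu(Z)$, and put
$$A_D^r=A_D+1_DJ^r1_D,\qquad R_D^r(h)=(1+h^{2\alpha}A_D^r)^{-1}.$$
The operator $A^r_{\R^2}$ has the smooth symbol
$$a^r(\zeta)=|\zeta|^{2\alpha}+\hat J^r(\zeta)=c_0r^{-2\alpha}+\int(1-\cos\zeta\cdot Z)\chi(Z/r)\nu(Z)\,\rd Z,$$
where $c_0>0$. The function $\hat J^1$ is bounded, and rapidly decreasing at infinity with all derivatives. We have $a^r(\zeta)=r^{-2\alpha}a^1(r\zeta)\asymp(r^{-2}+|\zeta|^2)^\alpha$. Let $K^r=-r\partial_rJ^r$. This is convolution with $r^{-2-2\alpha}K(Z/r)$, where $K\in C_c^\infty(\R^2\setminus\{0\})$ is radial. Then
\begin{equation}\label{flow}
r\partial_rR_D^r=h^{2\alpha}R_D^rK^rR_D^r,\qquad \|R_D^r\|\to0\quad(r\to0).
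\end{equation}

\begin{lem}\label{local}
Given $\mu>0$ and an integer $b\geq1$, there are $\rho,C$ with the following property. If $D$ and $D'$ coincide in the disc of radius $\rho$ about $X$, then for $h,r\in(0,1]$ and bounded $u$,
$$\big|(R_D^r)^bu(X)-(R_{D'}^r)^bu(X)\big|\le Ch^\mu r^5\|u\|_\infty.$$
\end{lem}

\begin{proof}
Let $Y_t$ be the L\'evy process with jump density $\chi(Z/r)\nu(Z)$ started at $X$, and let $\lambda=h^{-2\alpha}$. Then
$$(R_D^r)^bu(X)=\mathbb E\int_0^{\tau_D}\frac{\lambda^bt^{b-1}}{(b-1)!}\,e^{-(\lambda+c_0r^{-2\alpha})t}u(Y_t)\,\rd t,$$
where $\tau_D$ is the exit time from $D$. The integrands for $D$ and $D'$ agree until the exit time $S$ from the disc. So the difference is at most $2^{b+1}\|u\|_\infty\mathbb Ee^{-mS}$, where $m=\lambda/2+c_0r^{-2\alpha}$.

For a unit vector $e$ and $v>0$, the process $\exp(ve\cdot(Y_t-X)-t\psi(v))$ is a martingale, with $\psi(v)\le Cr^{-2\alpha}(e^{vr}-1)$. Choose $v$ by $e^{vr}=1+c+c(r/h)^{2\alpha}$, with $c>0$ so small that $\psi(v)\le m$. Optional stopping in the four coordinate directions gives
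$$\mathbb Ee^{-mS}\le4\big(1+c+c(r/h)^{2\alpha}\big)^{-\rho/2r}\le C(1+c)^{-1/r}(h/r)^{\alpha\rho/2}\qquad(\rho\ge4).$$
Take $\rho\ge\max(4,2\mu/\alpha)$.
\end{proof}

A \emph{graph family} is a smooth real function $f(\theta,x)$ such that $|\partial_xf|\le1$ and every derivative of $f$ is polynomially bounded in $(\theta,x)$. The parameter $\theta$ ranges over a finite product of lines and compact intervals. The associated open set is $D=\{y>f(\theta,x)\}$.

A smooth family $S=S_\theta$ of distributions on $\R^2\times\R^2$ belongs to $\cK$ if for each multi-index $\iota$ and each $N$ there are $k,C$ such that
\begin{equation}\label{class}
|\langle\partial_\theta^\iota S,\Psi\rangle|\le C\langle(\theta,x)\rangle^k\langle X-X'\rangle^{-N}\langle y\rangle^{-N}\|\Psi\|_{C^k}
\end{equation}
whenever $\Psi$ is supported in the unit ball about $(X,X')$. The class $\cK_0$ is defined in the same way without the factor $\langle y\rangle^{-N}$. A set is bounded if $k$ and $C$ can be chosen uniformly on it, and remainder estimates in these classes are understood accordingly. Elements of $\cK$ act on test functions that have compact support in $x$ and whose derivatives are all $O(\langle(X,X')\rangle^m)$ for a fixed $m$.

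For $b\ge1$ put
$$G_b^r=[\partial_y,(R_D^r)^b],\qquad I\Psi(X,X')=\int_0^\infty\Psi(X+ce_2,X'+ce_2)\,\rd c.$$
The kernel of $G_b^r$ is obtained from that of $(R_D^r)^b$ by applying $\partial_y+\partial_{y'}$, and the latter is supported in $\overline D\times\overline D$. Hence
\begin{equation}\label{recover}
\langle(R_D^r)^b,\Psi\rangle=\langle G_b^r,I\Psi\rangle.
\end{equation}

\begin{lem}\label{base}
Let $f$ be a graph family and $R=R_D^1(\tau)$. For $\tau>0$, the family $\langle\tau\rangle^{2\alpha b}R^b$ is bounded in $\cK_0$. The families $\langle\tau\rangle^{2\alpha b}G_b^1(\tau)$ and $\langle\tau\rangle^{2\alpha b}\partial_\theta R^b$ are bounded in $\cK$.
\end{lem}

\begin{proof}
The shear $u\mapsto u(x,y+f(x))$ is unitary and replaces $D$ by $\{y>0\}$. It turns the jump kernel into
$$\nu_\theta(X,X')=(\chi\nu)(x-x',y-y'+f(x)-f(x')).$$
Let $\cE$ be the resulting form of $(1+\tau^{2\alpha}A^1)/(1+\tau^{2\alpha})$. Uniformly in $\theta$ and $\tau$, it is equivalent to
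$$\|u\|_\tau^2=\|u\|_{L^2}^2+\frac{\tau^{2\alpha}}{1+\tau^{2\alpha}}\iint_{|X-X'|<3}\frac{|u(X)-u(X')|^2}{|X-X'|^{2+2\alpha}}.$$
If $w>0$ and $|\nabla\log w|\le\delta\le1$, then
$$|\cE(wu,w^{-1}v)-\cE(u,v)|\le C\delta\|u\|_\tau\|v\|_\tau,$$
because $|Z|^{-2\alpha}$ is locally integrable. For small $\delta$ the conjugated form is therefore uniformly coercive, as in \cite{ct}. So $\cE^{-1}$ is bounded from the dual energy space with weight $w$ to the energy space with weight $w$, both on the half-plane and on the plane. Unbounded weights are reached by truncation. Every product of powers of $\langle X-X_0\rangle$, $\langle x\rangle$ and $\langle y\rangle$ is comparable to such a weight, uniformly in $X_0$.

We have $|\partial_\theta^\iota\nu_\theta|\le C\langle(\theta,x)\rangle^k|X-X'|^{-2-2\alpha}1_{|X-X'|<3}$. Thus, by $\partial_\theta\cE^{-1}=-\cE^{-1}(\partial_\theta\cE)\cE^{-1}$, each derivative costs a fixed power of $\langle(\theta,x)\rangle$. This proves the $\cK_0$ bounds after the shear. They persist when the shear is undone, since its $\theta$-derivatives contribute only derivatives in $y,y'$ and polynomially bounded factors.

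Let $R_*$ be the resolvent on the whole plane. Let $\omega(y)$ be a smooth cut-off in sheared coordinates, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. Then
$$R\omega-\omega R_*=(1+\tau^{2\alpha})R\,[\omega,\cE]\,R_*,$$
and the form $[\omega,\cE]$ is uniformly bounded and supported in $|y|\le5$. Also $R(1-\omega)=R(1-\omega)1_{0<y<2}$. Using weights in $y$ and a telescoping sum, we find that $\langle\tau\rangle^{2\alpha b}(R^b-\omega R_*^b)$ is bounded in $\cK$. In the original coordinates $R_*$ is independent of $\theta$ and commutes with $\partial_y$, while the derivatives of $\omega(y-f)$ are supported near $\partial D$. The last assertion follows.
\end{proof}

\subsection{Step 2: Expansion near a graph}\label{step2}

Magnifying $D$ at $X_0=(x_0,f(x_0))$ by the factor $1/r$ gives
$$\tilde f(x)=\int_0^xf'(x_0+rx')\,\rd x'.$$
This is again a graph family, with parameters $(\theta,x_0,r)$ and $r\in[0,1]$. We mark its operators, truncated at scale $1$, by a tilde. Fix $\phi\in C_c^\infty(\R)$ with $\int\phi=1$. For a kernel $S$ depending on $(\theta,x_0,r)$, define $S^\sharp$, depending on $(\theta,r)$, by
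$$\langle S^\sharp,\Psi\rangle=\int\big\langle S,\ \phi(x)\Psi(X_0+rX,X_0+rX')\big\rangle\,\rd x_0.$$
Scaling and the identity $\int\phi((x-x_0)/r)\,\rd x_0/r=1$ give
\begin{equation}\label{zoom}
G_b^r(h)=\tilde G_b(h/r)^\sharp.
\end{equation}

\begin{lem}\label{algebra}
The following maps are bounded:
\begin{enumerate}
\item[(i)] $(S_1,S_2)\mapsto S_1KS_2$, from $\cK\times\cK_0$ and from $\cK_0\times\cK$ to $\cK$;
\item[(ii)] $S\mapsto\langle S,I\,\cdot\,\rangle$, from $\cK$ to $\cK_0$;
\item[(iii)] $S\mapsto S^\sharp$, from $\cK$ to $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose all test functions by a partition of unity of mesh one. For (i), pair $S_1\otimes S_2$ with the product of $\Psi$ and the smooth kernel $K$. Given $N$, use \eqref{class} for $S_2$, which determines an exponent $k_2$. Then use it for $S_1$ with $N$ replaced by $2N+k_2+3$. Peetre's inequality moves the weights to the outer variables and leaves a summable factor. For (ii), sum along the vertical direction, using the decay in $y$.

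For (iii), let $\Psi$ be supported in the unit ball about $(Y,Y')$, where $Y=(y_1,y_2)$. On the support of the integrand,
$$|x_0-y_1|\le C,\qquad\langle y_2\rangle\le C\langle f(x_0)\rangle\langle y\rangle,\qquad\langle Y-Y'\rangle\le C\langle X-X'\rangle.$$
Derivatives in $(\theta,r)$ produce polynomially bounded factors whose degree in $(X,X')$ is fixed. These are absorbed by the decay in \eqref{class}.
\end{proof}

The next statement is a form of the singular asymptotics lemma \cite{bs}. It also applies to functions with values in $\cK$, one estimate \eqref{class} at a time.

\begin{lem}\label{sal}
Let $F(\tau,r)$ be smooth in $r\in[0,1]$. Suppose that each $\partial_r^kF$ is bounded for $\tau\geq1$, is $O(\tau^{-\delta})$ at infinity for some $\delta>0$, and has an expansion to order $\mu>0$ as $\tau\to0$ with positive exponents, all uniformly in $r$. Then $\int_0^1F(h/r,r)\,\rd r/r$ has an expansion to every order $\mu'<\mu$. Its exponents are those of $F$ together with elements of $\N$. A new logarithm can arise only at an integer exponent of $F$. For an integer $k<\mu'$:
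\begin{enumerate}
\item[(i)] if $k$ is not an exponent of $F$, the term with exponent $k$ is
$$\frac{h^k}{k!}\,\fp\int_0^\infty\tau^{-k}\,\partial_r^kF(\tau,0)\,\frac{\rd\tau}\tau;$$
\item[(ii)] if the term of $F$ with exponent $k$ is $\tau^kF_k(r)$, the only logarithmic term with exponent $k$ is $h^k\log(1/h)\,\partial_r^kF_k(0)/k!$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\mu'\notin\N$. First let $F=1_{\tau\le1}\tau^\beta(\log\tau)^qg(r)$, and expand $g$ by Taylor's formula. A monomial $r^k$ contributes
$$h^k\int_h^1\tau^{\beta-k}(\log\tau)^q\,\frac{\rd\tau}\tau,$$
which has the asserted form. For a Taylor remainder of high order, the $r$-integral extends from $[h,1]$ to $[0,1]$ with error $O(h^\mu)$, and gives terms with exponent $\beta$.

After subtracting such functions, $F$ and its $r$-derivatives are $O(\tau^\mu)$ at zero. Expand $F$ in $r$ up to a remainder $O(r^{\lceil\mu'\rceil}\min(\tau^\mu,1))$, which contributes $O(h^{\mu'})$. The $k$-th Taylor term contributes $\frac{h^k}{k!}\int_h^\infty\tau^{-k}\partial_r^kF(\tau,0)\,\rd\tau/\tau$. Its lower limit can be replaced by $0$ with error $O(h^\mu)$.
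\end{proof}

\begin{prop}\label{expansion}
For every graph family and every $b\geq1$, $G_b^1(h)$ has an expansion in $\cK$ to every order, and $R_D^1(h)^b$ has one in $\cK_0$. The exponents lie in $\cI$, and no logarithm occurs at an exponent less than $1$. The terms with exponent $0$ are $[\partial_y,1_D]$ and $1_D$, respectively.
\end{prop}

\begin{proof}
By \eqref{recover} and Lemma \ref{algebra}(ii), it suffices to treat $G_b^1$. We argue by induction on the order $\mu$, for all graph families and all $b$ simultaneously. Lemma \ref{base} is the case $\mu=0$.

Since $K^r$ commutes with $\partial_y$, equation \eqref{flow} and the scaling in \eqref{zoom} give $G_b^1(h)=\int_0^1F(h/r,r)\,\rd r/r$, where
$$F(\tau,r)=\tau^{2\alpha}\sum_{i=1}^{b}\Big(\tilde G_i(\tau)K\tilde R(\tau)^{b+1-i}+\tilde R(\tau)^{i}K\tilde G_{b+1-i}(\tau)\Big)^\sharp.$$
By Lemmas \ref{base} and \ref{algebra}, $F=O(\tau^{-2\alpha b})$ at infinity. Apply the inductive hypothesis to the graph family $\tilde f$. Together with Lemma \ref{algebra}, it shows that $F$ has an expansion to order $\mu+2\alpha$ with exponents in $2\alpha+\cI$. As $r$ is one of the parameters, these statements include all $r$-derivatives. Lemma \ref{sal} now gives an expansion of $G_b^1$ to order $\mu+\alpha$, with new logarithms only at positive integer exponents.

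Finally, $R_D^1(h)\to1_D$ strongly as $h\to0$, which identifies the leading terms.
\end{proof}

\subsection{Step 3: Local invariants}\label{step3}

For $\psi\in C_c^\infty(\R^2)$ and an open set $D$, put
$$T_\psi^D(h)=p\int_0^1h^{2\alpha}\big\langle(R_D^r)^{p+1},\psi(X)K^r(X-X')\big\rangle\,\frac{\rd r}r.$$

\begin{thm}\label{structure}
There is a polynomial $e_j$ in $\kappa,\kappa',\ldots$, homogeneous of weight $2j-2$ and depending only on $\alpha$, $j$ and the fixed choices of $p,\chi,\phi$, with the following properties.
\begin{enumerate}
\item[(a)] If $D$ lies above a graph with $|f'|\le1/2$, then
$$[T_\psi^D]_j=\int_{\partial D}\Big(e_j\psi+\sum_{i\ge1}e_{j,i}\,\partial_{\bn}^i\psi\Big)\rd\sigma,$$
where the sum is finite and the $e_{j,i}$ depend only on the jet of $f$.
\item[(b)] For every domain $\Omega$, $T_\Omega$ has an expansion to every order, and
\begin{equation}\label{invariant}
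[T_\Omega]_j=\oint_{\partial\Omega}e_j\,\rd\sigma=c_j(\alpha)\oint_{\partial\Omega}|\kappa^{(j-2)}|^2\rd\sigma+\oint_{\partial\Omega}P_j\,\rd\sigma.
\end{equation}
Each monomial of $P_j$ has weight $2j-2$ and at least three factors. In particular, $P_2=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $\Psi(X)=\int_0^\infty\psi(X+ce_2)\,\rd c$. By \eqref{recover} and \eqref{zoom},
\begin{equation}\label{Tpsi}
\begin{gathered}
T_\psi^D(h)=h^{-2}\int_0^1F(h/r,r)\,\frac{\rd r}r,\\
F(\tau,r)=p\,\tau^{2+2\alpha}\int\big\langle\tilde G_{p+1}(\tau),\ \phi(x)\Psi(X_0+rX)K(X-X')\big\rangle\,\rd x_0.
\end{gathered}
\end{equation}
Here $F=O(\tau^{2-2\alpha p})$ at infinity. The leading term of $\tilde G_{p+1}$ does not contribute, because it is supported on the diagonal and $K$ vanishes near $0$. So by Proposition \ref{expansion} the expansion of $\tau^{-2}F$ at zero is negligible. Lemma \ref{sal} with $k=2j-1$ therefore computes $[T_\psi^D]_j$ from $\partial_r^{2j-1}F(\tau,0)$. We use part (ii) if $\alpha$ is resonant and part (i) otherwise.

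We have $\partial_r^i\tilde f|_{r=0}=f^{(i+1)}(x_0)x^{i+1}/(i+1)$. Give $f^{(i+1)}$ the weight $i$. By the differentiation formula in the proof of Lemma \ref{base}, $\partial_r^i\tilde G_{p+1}|_{r=0}$ is a polynomial of weight $i$ in $f''(x_0),f'''(x_0),\ldots$. Its coefficients depend only on $\tau$ and, smoothly, on $f'(x_0)$. Polynomial interpolation in the jet shows that each coefficient has an expansion in $\tau$. Hence
$$[T_\psi^D]_j=\sum_{|\iota|\le2j-1}\int\partial^\iota\Psi(X_0)\,p_\iota\big(f'(x_0);f''(x_0),\ldots\big)\,\rd x_0,$$
with $p_\iota$ smooth in $f'$ and polynomial of weight $2j-1-|\iota|$ in the other arguments. Use $\partial_y\Psi=-\psi$ and integrate by parts along $\partial D$. This gives the formula in (a), with $e_j$ for now a function of the same type as the $p_\iota$ and of weight $2j-2$, plus a term $\int\Psi(X_0)\,p_*\,\rd x_0$.

We claim that $p_*=0$. Take $\psi$ supported far above $\partial D$. Then $\psi$ vanishes near $\partial D$, while $\Psi(X_0)$ is an arbitrary test function of $x_0$. By Lemma \ref{local} and \eqref{flow}, $T_\psi^D$ agrees up to $O(h^{2j})$ with
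$$T_\psi^{\R^2}=\frac1{(2\pi)^2}\int\psi\,\rd X\int\big(1+h^{2\alpha}|\zeta|^{2\alpha}+h^{2\alpha}\hat J^1(\zeta)\big)^{-p}\rd\zeta.$$
Since $\hat J^1$ is rapidly decreasing and has integral zero, this is a multiple of $h^{-2}$ plus a series in $h^{2\alpha m}$, $m\ge2$. That series is negligible, which proves the claim.

The coefficients of a distribution of the form in (a) are unique. By Lemma \ref{local} and rotation invariance, $e_j$ is therefore unchanged if a sufficiently long and flat piece of boundary is written as a graph over one of its tangent lines. Any jet occurs on such a piece after a dilation, and $e_j$ is homogeneous. So $e_j$ can always be evaluated with $f'(x_0)=0$. There it is a polynomial in $f''(x_0),f'''(x_0),\ldots$, and hence a polynomial of the same weight in $\kappa,\kappa',\ldots$.

(b) Fix an order $\mu>2j$. Both sides of \eqref{invariant} are homogeneous of the same degree under dilations. We may thus dilate $\Omega$ until it coincides, in every disc of radius $\rho+2$, with a rotated graph domain of slope at most $1/2$. Here $\rho$ is taken from Lemma \ref{local} for this $\mu$ and all $b$ used below. Choose functions $\psi$ supported in unit discs whose sum is $1$ near $\overline\Omega$. Write $R=R_\Omega^1$.

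The bound $a^r\ge c(r^{-2\alpha}+|\zeta|^{2\alpha})$ shows that $\Tr(R_\Omega^r)^p\to0$ as $r\to0$. By \eqref{flow} and cyclicity of the trace, $\Tr R^p=\sum_\psi T_\psi^\Omega$. Lemma \ref{local} replaces $\Omega$ by a graph domain in each summand, with error $O(h^\mu)$. Summing (a) gives $[\Tr R^p]_j=\oint e_j\,\rd\sigma$.

It remains to restore the long jumps. The operator $J=1_\Omega J^11_\Omega$ has a smooth kernel on $\overline\Omega\times\overline\Omega$ and is of trace class. Iterating the resolvent identity shows that $T_\Omega-\Tr R^p$ is $O(h^\mu)$ plus a finite linear combination of terms
$$h^{2\alpha m}\Tr\big(JR^{b_1}\cdots JR^{b_m}\big),\qquad m\ge1.$$
The bounds on $m$ and the $b_i$ depend only on $\mu,\alpha,p$. Each trace is the pairing of $R^{b_1}\otimes\cdots\otimes R^{b_m}$ with a smooth function. It has an expansion by Lemma \ref{local} and Proposition \ref{expansion}. For $m=1$ its leading term is $\Tr J=0$. Thus all these terms are negligible, and the first equality in \eqref{invariant} follows.

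Finally, the linear term of $e_j$ integrates to zero. Integration by parts turns each quadratic term into a multiple of $|\kappa^{(j-2)}|^2$.
\end{proof}

\section{The half-plane with a corrugated boundary}\label{sec:half}

Because $c_j(\alpha)$ is universal, one example determines it. We use $f=\varepsilon g$ with $g(x)=\cos x$ and $|\varepsilon|\le1/2$.

\subsection{Second variation of the factorization}

Choose $\psi_1\in C_c^\infty(\R)$ whose translates by $2\pi\mathbb Z$ sum to one. Formula \eqref{Tpsi} still makes sense for $\Psi=-y\psi_1(x)$, which corresponds to $\psi=\psi_1(x)$. The formula in Theorem \ref{structure}(a) remains valid, since it involves only the germ of $\Psi$ at the boundary. Its right-hand side becomes the integral of $e_j$ over one period. The expansion can be differentiated in the parameter $\varepsilon$, and $\kappa=\pm\varepsilon\cos x+O(\varepsilon^3)$. Therefore
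\begin{equation}\label{cjQ}
c_j(\alpha)=[Q]_j,\qquad Q(h)=\frac1{2\pi}\,\partial_\varepsilon^2\,T_\psi^D(h)\big|_{\varepsilon=0}.
\end{equation}

Put $\lambda=h^{-2\alpha}$, $a^\infty=|\zeta|^{2\alpha}$ and
$$\cD=\frac{(-1)^{p-1}}{(p-1)!}\lambda^p\partial_\lambda^p.$$
For $0<r\le\infty$ define
$$s_r(\xi)=\frac1{2\pi}\int\log\frac{\lambda+a^r(\xi,\eta)}{\lambda+a^r(0,\eta)}\,\rd\eta,\qquad d_r(\xi)=s_r(\xi+1)-s_r(\xi).$$
Up to a sign and an additive constant, $s_r$ is the Dirichlet-to-Neumann symbol of $\lambda+A^r$ on the half-plane; compare \cite{gg,grubb}. From $|\partial_\xi a^r|\le C|\xi|(r^{-2}+|\zeta|^2)^{\alpha-1}$ we get
\begin{equation}\label{dbound}
|\partial_\lambda^id_r(\xi)|\le C_i\big(\lambda+r^{-2\alpha}+|\xi|^{2\alpha}\big)^{-i}\qquad(\lambda\geq1).
\end{equation}
So the integral
$$Q_r(h)=\frac1{8\pi}\int\cD\big(d_r(\xi)^2\big)\,\rd\xi$$
converges, and $Q_r\to0$ as $r\to0$.

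\begin{prop}\label{second}
We have $Q=Q_1$.
\end{prop}

\begin{proof}
Let $\cR_\varepsilon=(\lambda+A_D^r)^{-1}$. Then $p\,h^{2\alpha}(R_D^r)^{p+1}=-\cD\cR_\varepsilon$. By Lemma \ref{base}, the $\varepsilon$-derivatives of $\cR_\varepsilon$ decay rapidly in $y$. Integration by parts in the vertical direction gives
\begin{equation}\label{Qint}
Q=-\int_0^1\cD\Big(\frac1{2\pi}\big\langle\partial_\varepsilon^2\cR_\varepsilon|_{\varepsilon=0},\ \psi_1(x)K^r(X-X')\big\rangle\Big)\frac{\rd r}r.
\end{equation}

Fix $r$ and $\lambda$, and write $a=\lambda+a^r$ and $s=s_r$. For $\ell(\eta)$ the Fourier transform of $\check\ell\in L^1(\R)$, let $\ell_+$ be the Fourier transform of $1_{y>0}\check\ell$. The function $\log(a/\langle\eta\rangle^{2\alpha})$ is an even symbol of negative order in $\eta$, so it is of this type. Thus $a=a_-a_+$, where
$$a_+=(1+i\eta)^\alpha\exp\big(\log(a/\langle\eta\rangle^{2\alpha})\big)_+,\qquad a_-=\overline{a_+}\ \text{ for real }\eta.$$
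Denote the corresponding Fourier multipliers by $A_\pm$, and let $\Pi=1_{y>0}$. The operators $A_+^{\pm1}$ preserve support in $y\ge0$, and $A_-^{\pm1}$ preserve support in $y\le0$. Hence $\cR_0=A_+^{-1}\Pi A_-^{-1}$.

The function $\ell=\log a(\xi',\cdot)-\log a(\xi,\cdot)$ is a multiple of $\langle\eta\rangle^{-2}$ plus a symbol of order less than $-2$. So $\check\ell''$ is integrable on $y>0$. Integrating by parts twice gives
\begin{equation}\label{ratio}
\frac{a_+(\xi',\eta)}{a_+(\xi,\eta)}=e^{\ell_+}=1+\frac{s(\xi')-s(\xi)}{i\eta}+O(|\eta|^{-2}),\qquad\im\eta\le0,
\end{equation}
locally uniformly in $\xi,\xi'$.

We now compute with power series in $\varepsilon$ modulo $\varepsilon^3$. The operators act on functions with compact support in $\xi$, a property that multiplication by $g$ preserves. The shear is $e^{\varepsilon V}$, where $V=g\partial_y$. Put $V_+=A_+VA_+^{-1}$ and $V_-=A_-^{-1}VA_-$. The sheared operator is
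$$e^{\varepsilon V}A_-A_+e^{-\varepsilon V}=A_-\,e^{\varepsilon V_-}e^{-\varepsilon V_+}A_+.$$
By \eqref{ratio} and its complex conjugate,
$$V_\pm=W+S_\pm,\qquad W=g\partial_y+[s(D_x),g].$$
Here $S_\pm$ is a sum of shifts in $\xi$ times multipliers that are holomorphic and $O(\langle\eta\rangle^{-1})$ in $\mp\im\eta>0$. The point is that the same $W$ occurs for both signs. Set
$$C_+=e^{\varepsilon W}e^{-\varepsilon V_+}=1-\varepsilon S_++\tfrac12\varepsilon^2\big(S_+^2-[W,S_+]\big),\qquad C_-=e^{\varepsilon V_-}e^{-\varepsilon W}.$$
The coefficients of $C_\pm$ are bounded and holomorphic in the respective half-planes. So $(A_-C_-)(C_+A_+)$ is a Wiener--Hopf factorization of the sheared operator modulo $\varepsilon^3$. The inverse of its compression to $y>0$ is $A_+^{-1}C_+^{-1}\Pi C_-^{-1}A_-^{-1}$. Undoing the shear yields
$$\cR_\varepsilon=A_+^{-1}e^{-\varepsilon W}\,\Pi\,e^{\varepsilon W}A_-^{-1}\mod\varepsilon^3.$$
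Since $[W,\Pi]=g\,\delta(y)$, we conclude that
$$\partial_\varepsilon^2\cR_\varepsilon|_{\varepsilon=0}=A_+^{-1}\Big(g^2\delta'(y)+\big[[s(D_x),g],g\big]\delta(y)\Big)A_-^{-1}.$$

The expression to which $\cD$ is applied in \eqref{Qint} is the trace per unit length of this operator composed with $K^r$. It is computed on the diagonal in the Fourier variables. There the term with $\delta'$ vanishes, as it carries a factor $\eta-\eta'$. The double commutator contributes $s(\xi)-\frac12s(\xi+1)-\frac12s(\xi-1)$, and $A_\pm^{-1}$ together contribute $1/a$. Let $n(\xi)=\frac1{2\pi}\int\hat K^r/a\,\rd\eta$. This function is rapidly decreasing, and $n(\xi+1)-n(\xi)=-r\partial_rd_r(\xi)$. The trace equals
$$\frac1{2\pi}\int\Big(s(\xi)-\frac{s(\xi+1)+s(\xi-1)}2\Big)n(\xi)\,\rd\xi=-\frac1{8\pi}\int r\partial_r\big(d_r^2\big)\,\rd\xi.$$
Insert this into \eqref{Qint} and use $Q_r\to0$ as $r\to0$.
\end{proof}

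\subsection{Computing $c_j(\alpha)$}

Let $\mathsf p_t$ be the density with Fourier transform $e^{-t|\zeta|^{2\alpha}}$, and put
$$\Lambda_\lambda(x)=\int_0^\infty e^{-\lambda t}\mathsf p_t(x,0)\,\frac{\rd t}t=h^{-2}\Lambda_1(x/h).$$
Frullani's integral gives
\begin{equation}\label{sLambda}
s_\infty(\xi)=\int_\R(1-\cos\xi x)\Lambda_\lambda(x)\,\rd x.
\end{equation}
By subordination to Brownian motion, $\int|X|^w\mathsf p_1\,\rd X=B(w)\Gamma(1-w/2\alpha)$, where
$$B(w)=2^w\,\frac{\Gamma(1+w/2)}{\Gamma(1-w/2)}.$$
With $\vartheta=\pi/(2\alpha)$, it follows that
\begin{equation}\label{mellin}
\int_0^\infty x^{1+w}\Lambda_1(x)\,\rd x=\frac{B(w)}{2\sin\vartheta w},\qquad0<\re w<2\alpha.
\end{equation}
The function $B$ is holomorphic for $\re w>-2$ and grows polynomially in vertical strips. Mellin inversion shows that $\Lambda_1=O(x^{-2})$ at zero. It also gives an expansion of $\Lambda_1$ at infinity in the powers $x^{-2-2\alpha m}$, $m\ge1$. Both statements are stable under $x\partial_x$. Consequently
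$$M(z)=\int_0^\infty x^{3+z}\Lambda_1(x)^2\,\rd x,\qquad0<\re z<4\alpha,$$
continues meromorphically to $\re z>0$. Its poles are at most simple and lie among the points $2\alpha m$, $m\ge2$.

\begin{prop}\label{generating}
We have $c_j(\alpha)=[Q_\infty]_j$, and
\begin{equation}\label{genfun}
Q_\infty(h)=\int_0^\infty(1-\cos x)\,\cD\big(\Lambda_\lambda(x)^2\big)\,\rd x.
\end{equation}
Consequently $c_j(\alpha)$ is a nonzero multiple of $M(2j-3)$ if $\alpha$ is not resonant. If $\alpha$ is resonant, $c_2(\alpha)$ is a nonzero multiple of $\operatorname{Res}_{z=1}M$.
\end{prop}

A squared kernel as in \eqref{genfun} is familiar for the Laplacian from \cite{lk}.

\begin{proof}
We use an elementary fact. Let $x^2U(x)$ be integrable near $0$, and let $U$ have an expansion at infinity in powers $x^{-\beta}$, $\beta>1$. Then $\int_0^\infty(1-\cos hx)U(x)\,\rd x$ has an expansion consisting of multiples of $h^{\beta-1}$ and of the terms
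\begin{equation}\label{taylor}
\frac{(-1)^{i+1}}{(2i)!}\,h^{2i}\ \fp\int_0^\infty x^{2i}U(x)\,\rd x,\qquad i\ge1.
\end{equation}
A summand $vx^{-2i-1}$ of $U$ produces in addition $\frac{(-1)^{i+1}}{(2i)!}\,v\,h^{2i}\log(1/h)$, and no other logarithms occur. To see this, subtract the powers on $x>1$, integrate them explicitly, and apply Taylor's formula to the rest.

By \eqref{sLambda}, $s_\infty(\xi)=2h^{-1}\int_0^\infty(1-\cos h\xi x)\Lambda_1\,\rd x$. So $d_\infty$ has an expansion with exponents in $\cI\setminus\{0\}$ and no logarithms at exponents less than $1$. Its coefficients and remainders are polynomially bounded in $\xi$. Next, $d_1-d_\infty=E(\xi+1)-E(\xi)$, where
$$E(\xi)=\frac1{2\pi}\int\log\Big(1+\frac{h^{2\alpha}\hat J^1(\zeta)}{1+h^{2\alpha}|\zeta|^{2\alpha}}\Big)\rd\eta.$$
This has an expansion in $h^{2\alpha m}$, $m\geq1$, with rapidly decreasing coefficients and remainders. The same holds after applying $\cD$, which is a polynomial in $h\partial_h$. Since $d_1^2-d_\infty^2=(d_1-d_\infty)(d_1+d_\infty)$, the expansion of $Q_1-Q_\infty$ is negligible. By \eqref{cjQ} and Proposition \ref{second}, $c_j(\alpha)=[Q_\infty]_j$.

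Write $d_\infty=\int_0^\infty e^{-\lambda t}u_t\,\rd t/t$, where $u_t$ is the Fourier transform of $(1-e^{-ix})\mathsf p_t(x,0)$. The function $u_t(\xi)$ has the sign of $2\xi+1$. On $e^{-\lambda(t+t')}$, the operator $\cD$ acts by a negative factor. Tonelli's theorem and Plancherel's formula for $\int u_tu_{t'}\,\rd\xi$ therefore give \eqref{genfun}, with an absolutely convergent integral.

Finally, $\cD(\Lambda_\lambda^2)=h^{-4}U(x/h)$ for a function $U$ independent of $h$, so that
$$Q_\infty=h^{-3}\int_0^\infty(1-\cos hx)U(x)\,\rd x.$$
Applying $\cD$ to $\int_0^\infty x^{3+z}\Lambda_\lambda^2\,\rd x=\lambda^{-z/2\alpha}M(z)$ gives
$$\int_0^\infty x^{3+z}U(x)\,\rd x=-\frac{M(z)}{(p-1)!}\prod_{i=0}^{p-1}\Big(\frac z{2\alpha}+i\Big).$$
The product does not vanish for $z>0$. The last assertions follow from \eqref{taylor} with $i=j$.
\end{proof}

It remains to show that these values of $M$ are not zero. This is clear only when the defining integral converges.

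\begin{cor}\label{nonzero}
For every $\alpha\in(0,1)$ we have $c_2(\alpha)\ne0$. If $\alpha$ is irrational, then $c_j(\alpha)\neq0$ for all sufficiently large $j$.
\end{cor}

\begin{proof}
Put $\Phi_z(w)=B(w)B(z-w)$. By \eqref{mellin} and Parseval's formula,
\begin{equation}\label{barnes}
4M(z)=\frac1{2\pi i}\int_{\re w=z/2}\frac{\Phi_z(w)\,\rd w}{\sin\vartheta w\,\sin\vartheta(z-w)},\qquad0<z<4\alpha.
\end{equation}

\emph{The case $j=2$.} The function $\epsilon(w)=\cot\vartheta w+i\operatorname{sgn}\im w$ decays exponentially in the vertical direction, and
$$\frac{\sin\vartheta z}{\sin\vartheta w\,\sin\vartheta(z-w)}=\epsilon(w)+\epsilon(z-w).$$
By symmetry, $4\sin(\vartheta z)M(z)=\frac1{\pi i}\int\Phi_z\,\epsilon\,\rd w$. Move the contour to the imaginary axis, as in the Abel--Plana formula. We collect the jump of $\epsilon$ along $[0,z/2]$ and half the residue at $0$. Since $B(0)=1$, the result is
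\begin{equation}\label{plana}
4\pi\sin(\vartheta z)M(z)=2\alpha B(z)-\int_0^z\Phi_z(w)\,\rd w+4\int_0^\infty\frac{\im\Phi_z(iv)}{e^{\pi v/\alpha}-1}\,\rd v.
\end{equation}
By analytic continuation this holds for all $z>0$.

Let $S(\alpha)$ be the right-hand side at $z=1$. We have $B(1)=1$, and
$$\Phi_1(w)=(1-w)\,\frac{\Gamma(1+w/2)\,\Gamma(1/2-w/2)}{\Gamma(1-w/2)\,\Gamma(1/2+w/2)}$$
does not depend on $\alpha$. For $v>0$ put $\theta_n=\arctan(v/n)$. The product formula for $\Gamma$ gives
$$\arg\Phi_1(iv)=\sum_{n\ge1}(\theta_{2n-1}-2\theta_{2n}+\theta_{2n+1}).$$
The sequence $\theta_n$ is decreasing and strictly convex, so this sum lies in $(0,\theta_1)\subset(0,\pi/2)$. Thus $\im\Phi_1(iv)>0$, and $S$ is strictly increasing in $\alpha$.

For $\alpha=1/2$ the integral defining $M(1)$ converges and is positive. Hence $c_2(1/2)\ne0$, and \eqref{plana} gives $S(1/2)=0$. So $S(\alpha)\ne0$ for every other $\alpha$. By \eqref{plana}, $M(1)\neq0$ if $\sin\vartheta\neq0$, and $M$ has a pole at $1$ if $\alpha$ is resonant. In both cases $c_2(\alpha)\neq0$ by Proposition \ref{generating}.

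\emph{Large $j$.} Let $\alpha$ be irrational and $z=2j-3$. Choose $c$ with $|c-z/2|\le2\alpha$ such that $c$ and $z-c$ have distance at least $\alpha/2$ from $2\alpha\mathbb Z$. Continuing \eqref{barnes} by shifting the contour gives
\begin{multline}\label{residues}
4\sin(\vartheta z)M(z)=-\frac1\vartheta\Big(\sum_{0<2\alpha m<c}+\sum_{0<2\alpha m<z-c}\Big)\Phi_z(2\alpha m)\\
+\frac{\sin\vartheta z}{2\pi i}\int_{\re w=c}\frac{\Phi_z(w)\,\rd w}{\sin\vartheta w\,\sin\vartheta(z-w)}.
\end{multline}
The reflection formula gives $B(w)=\beta(w)\sin(\pi w/2)$, where
$$\beta(w)=\pi^{-1}2^w\,\Gamma(1+w/2)\,\Gamma(w/2).$$
On $(0,\infty)$, $\beta$ is positive and log-convex, and $|\beta(u+iv)|\le\beta(u)$. For fixed $u$, $\beta(z-u)/\beta(z)\sim z^{-u}$ as $z\to\infty$.

Since $z$ is odd, the two terms with $m=1$ coincide and satisfy
$$|\Phi_z(2\alpha)|=\beta(2\alpha)\beta(z-2\alpha)\,|\sin\pi\alpha\cos\pi\alpha|\asymp z^{-2\alpha}\beta(z).$$
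The boundedly many terms with $m\geq2$ and $2\alpha m<4$ are $O(z^{-4\alpha}\beta(z))$. By log-convexity, $\beta(u)\beta(z-u)\le\beta(4)\beta(z-4)$ for $4\le u\le z-4$. So the remaining $O(z)$ terms sum to $O(z^{-3}\beta(z))$. With $v=\im w$, the integrand in \eqref{residues} is bounded by $C\beta(c)\beta(z-c)e^{\pi|v|-\pi|v|/\alpha}$. As $\alpha<1$, the integral is $O(z^{-4}\beta(z))$. The terms with $m=1$ therefore dominate, and $M(2j-3)\ne0$ for large $j$.
\end{proof}

\section{Compactness}\label{sec:compact}

We use the following results of Ba\~nuelos and Kulczycki \cite[Theorem 1.1 and Lemma 2.1]{bk}. Let $\mathsf p_t^D$ be the kernel of $e^{-tA_D}$, and put
$$m(u)=1-\mathsf p_1^{\{y>0\}}(ue_2,ue_2)/\mathsf p_1(0).$$
Then $m(u)\le Cu^{-2-2\alpha}$. Moreover, for every domain $\Omega$, with $t=h^{2\alpha}$ and $m_0=\int_0^\infty m(u)\,\rd u>0$,
\begin{equation}\label{twoterm}
\Tr e^{-tA_\Omega}=\mathsf p_t(0)\big(|\Omega|-m_0h|\partial\Omega|+O(h^2)\big).
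\end{equation}
In particular, area and perimeter are constant on an isospectral class. So is the remainder in \eqref{twoterm}. In this section, constants may depend on the class but not on its members.

\subsection{Bounds on the curvature}

\begin{prop}\label{curv}
On an isospectral class, $\oint\kappa^2\rd\sigma$ is constant, the number of boundary components is bounded, and their lengths are bounded above and below. If $\alpha$ is irrational, then $\|\kappa\|_{H^n(\partial\Omega)}$ is bounded for every $n$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{invariant} and $c_2(\alpha)\ne0$. On each component $\oint|\kappa|\,\rd\sigma\ge2\pi$, so its length is at least $4\pi^2/\oint_{\partial\Omega}\kappa^2\rd\sigma$. Since the total length is fixed, the number of components is bounded.

Let $\alpha$ be irrational, and let $n=j-2\geq1$ satisfy $c_j(\alpha)\ne0$. A monomial of $P_j$ has the form $\prod_{i=1}^q\kappa^{(n_i)}$, with $q\ge3$ and $\sum n_i=2n+2-q$. After integrating by parts, we may assume $n_1\le n$ and $n_i\le n-1$ for $i\ge2$. Estimate the first two factors in $L^2$ and the others in $L^\infty$. Since $\|\kappa\|_{L^2}$ is fixed, the Gagliardo--Nirenberg inequalities give
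$$\|\kappa^{(l)}\|_{L^2}\le C\|\kappa\|_{H^n}^{l/n}\quad(l\le n),\qquad\|\kappa^{(l)}\|_{L^\infty}\le C\|\kappa\|_{H^n}^{(l+1/2)/n}\quad(l<n).$$
The constants are uniform because of the bounds on the lengths. So the integral of the monomial is at most a constant times $\|\kappa\|_{H^n}$ to the power $(2n+1-q/2)/n<2$. As $[T_\Omega]_j$ is fixed, \eqref{invariant} bounds $\|\kappa\|_{H^n}$. By Corollary \ref{nonzero} this applies to all large $n$.
\end{proof}

\subsection{Excluding self-contact}

Let $\cB$ be the range of the stable bridge from $0$ to $0$ of duration one. For $t=h^{2\alpha}$ we have $\mathsf p_t^D(X,X)=\mathsf p_t(0)\,\mathbb P(X+h\cB\subset D)$. Define
$$H(e)=h\sup_{Z\in\cB}Z\cdot e,\qquad d=h\sup_{Z\in\cB}|Z|,\qquad\Omega^-=\{X\in\Omega:\ X+h\cB\not\subset\Omega\}.$$
The function $m$ is the tail distribution of $H(e)/h$, for any unit vector $e$. Hence $\mathbb EH(e)=m_0h$ and $\mathbb E\,d^2\le Ch^2$. Formula \eqref{twoterm} becomes
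\begin{equation}\label{balance}
\mathbb E\Big(\oint_{\partial\Omega}H(\bn)\,\rd\sigma-|\Omega^-|\Big)=O(h^2),
\end{equation}
uniformly on the isospectral class.

\begin{lem}\label{cover}
There is $d_0>0$ with the following property. If $d\le d_0$, one can assign to each $X\in\Omega^-$ a boundary point at distance at most $d$ from it. For every Borel set $\Sigma\subset\partial\Omega$, the points assigned to $\Sigma$ have outer measure at most $\int_\Sigma H(\bn)\,\rd\sigma+Cd^2$. In particular, for all $d$,
\begin{equation}\label{upper}
|\Omega^-|\le\oint_{\partial\Omega}H(\bn)\,\rd\sigma+Cd^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\bc(\sigma)$ parametrize the boundary by arclength, and put $\omega(\sigma)=\int_{|\sigma'-\sigma|\le4d}|\kappa|\,\rd\sigma'$. By Proposition \ref{curv}, $\omega\le C\sqrt d$ and $\oint\omega\,\rd\sigma\le Cd$.

Let $X\in\Omega$ and $X+Z\notin\Omega$, where $Z\in h\cB$. Let $\bc(\sigma_1)=X+\theta Z$, $0<\theta\le1$, be the first boundary point on the segment from $X$ to $X+Z$. Then $Z\cdot\bn(\sigma_1)\ge0$. Choose $\sigma$ minimizing $|X-\bc(\sigma)|$ over $|\sigma-\sigma_1|\le4d$, and assign $\bc(\sigma)$ to $X$. For small $d_0$ the arc is nearly straight, so the minimum is interior. Thus $X=\bc(\sigma)-u\bn(\sigma)$ with $|u|\le d$, and
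$$u=(\bc(\sigma)-\bc(\sigma_1))\cdot\bn(\sigma)+\theta Z\cdot\bn(\sigma).$$
It follows that $-5d\,\omega(\sigma)\le u\le H(\bn(\sigma))+4d\,\omega(\sigma)$. The Jacobian of $(\sigma,u)\mapsto X$ is at most $1+d|\kappa|$. Integrating over these $(\sigma,u)$ proves the bound. For $d>d_0$, \eqref{upper} follows from $|\Omega^-|\le|\Omega|\le Cd^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The domains are connected and have fixed perimeter, so their diameters are bounded. Translate them into a fixed disc. By Proposition \ref{curv}, a subsequence of the constant-speed boundary parametrizations converges weakly in $H^2$, and hence in $C^{1,\gamma}$ for $\gamma<1/2$. The limit consists of regular closed curves of class $C^{1,1/2}$. For irrational $\alpha$ the convergence is in $C^\infty$.

Suppose that the limit passes through some point $q\ge2$ times. All branches are tangent there, since a transversal crossing would persist in $\partial\Omega_i$. Move the point to $0$ and make the common tangent horizontal. Near $0$ the limit then consists of $q$ graphs in $|y|\le C|x|^{3/2}$, with slopes $O(|x|^{1/2})$.

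Take $h$ small and put $\ell=h^{3/4}$, so that $\ell^{3/2}=o(h)$. Then take $i$ large, depending on $h$, and write $\Omega=\Omega_i$. In the rectangle $[-2\ell,2\ell]\times[-5h,5h]$, the boundary $\partial\Omega$ consists of $q$ disjoint graphs contained in $|y|\le h/100$. Their slopes are $o(1)$ as $h\to0$. Let $n_\pm$ be the number of graphs whose outer normal is close to $\pm e_2$. The normals alternate, so $n_\pm\ge1$. Let $\Sigma$ be the part of these graphs over $|x|\le\ell$.

Let $B_0$ and $B_1$ be the discs of radius $1/20$ about $0$ and $e_2$. Let $\mathcal G$ be the event that $\cB\subset B_0\cup B_1$ and $\cB\cap B_1\neq\emptyset$. Then
$$\mathsf p_1(0)\,\mathbb P(\mathcal G)=\mathsf p_1^{B_0\cup B_1}(0,0)-\mathsf p_1^{B_0}(0,0)>0.$$
Indeed, $A_{B_0\cup B_1}$ is $A_{B_0}\oplus A_{B_1}$ minus a bounded operator with positive kernel between the discs. All terms of the Duhamel series are nonnegative, and the second-order term is positive.

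On $\mathcal G$ we have $d\le1.05h$ and $H(e_2)+H(-e_2)\ge0.95h$. Moreover,
$$\int_\Sigma H(\bn)\,\rd\sigma\ge2\ell\big(n_+H(e_2)+n_-H(-e_2)-o(h)\big).$$
The points that Lemma \ref{cover} assigns to $\Sigma$ lie in $\{|x|\le\ell+2h,\ |y|\le2h\}$. For such $X$, the set $X+h\cB$ stays in the rectangle. The part of the rectangle above the strip $|y|\le h/100$ lies entirely inside or entirely outside $\Omega$, and so does the part below. For fixed $x$, we bound the measure of the set of heights $y$ of these points.
\begin{itemize}
\item If neither part lies in $\Omega$, the measure is at most $0.02h$.
\item If both parts lie in $\Omega$, then $X+h\cB$ must meet the strip. The heights of $h\cB$ lie in two intervals of length $0.1h$, so the measure is at most $0.24h$.
\item If only the lower part lies in $\Omega$, the measure is at most $H(e_2)+0.02h$. In this case $n_+\ge2$. The remaining case is symmetric.
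\end{itemize}
In every case the measure is smaller than $n_+H(e_2)+n_-H(-e_2)$ by at least $0.7h$. Apply Lemma \ref{cover} to $\partial\Omega\setminus\Sigma$ to account for the other points of $\Omega^-$. For small $h$ we obtain
$$\oint_{\partial\Omega}H(\bn)\,\rd\sigma-|\Omega^-|\ge\ell h-Cd^2\qquad\text{on }\mathcal G.$$
Off $\mathcal G$ we use \eqref{upper}. Taking expectations bounds the left-hand side of \eqref{balance} from below by $\mathbb P(\mathcal G)h^{7/4}-Ch^2$. This contradicts \eqref{balance} for small $h$. The limit curves are therefore simple and pairwise disjoint, which proves (a).

If $\alpha$ is irrational, the limit is a smooth embedded curve system and the convergence is smooth. It bounds a domain $\Omega_\infty$, and there are diffeomorphisms of $\R^2$ that map $\Omega_\infty$ onto $\Omega_i$, equal the identity outside a fixed disc, and converge to the identity in $C^\infty$. Pulling back by them changes the quadratic form and the $L^2$ norm by factors $1+o(1)$. By the min-max principle, each eigenvalue of $\Omega_i$ converges to the corresponding eigenvalue of $\Omega_\infty$. This proves (b).
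\end{proof}

\end{document}
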